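\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\PC}{\mathcal{P}_{\C}}
\newcommand{\Wst}{\mathcal{W}^{*}(\R)}
\newcommand{\Wreg}{\mathcal{W}^{\mathrm{reg}}(\R)}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of the smoothing theorem]{A short proof of the smoothing
theorem for weights in the Bernstein approximation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weight $w$ on $\R$ is called regular if algebraic polynomials are dense in
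$C^{\,0}_{(1+x^2)^n w}$ for every $n\geq 0$. In 2016 A.~Bakan and J.~Prestin
proved that for each regular $w$ and each $\varepsilon>0$ there is a regular
weight $W_\varepsilon\in C^\infty(\R)$ with
$W_\varepsilon(x)\geq w(x)+\e^{-\varepsilon|x|}$. They used de~Branges'
theorem, a stability theorem of M.~Sodin and a perturbation lemma for zeros of
entire functions. We give a short proof which assumes none of these results.
Up to a factor of two, $W_\varepsilon$ is the reciprocal of a series of moduli
of polynomials. Sodin's theorem is obtained on the way from Harnack's
inequality and the maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal P$ and $\PC$ be the sets of algebraic polynomials with real and
with complex coefficients, and let $\N_0:=\{0,1,2,\dots\}$. By $\Wst$ we denote
the class of bounded upper semi-continuous functions $w:\R\to[0,+\infty)$, called
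weights, such that the set $\{x\mid w(x)>0\}$ is unbounded and $|x|^n w(x)\to0$
as $|x|\to\infty$ for every $n\in\N_0$. A weight $w$ determines the space
$C^{\,0}_w(\R)$ of continuous $f:\R\to\R$ with $w(x)f(x)\to0$ as $|x|\to\infty$,
which carries the seminorm $\|f\|_w:=\sup_{x\in\R}w(x)|f(x)|$.

The problem of describing the weights for which $\mathcal P$ is dense in
$C^{\,0}_w(\R)$ was posed by S.~Bernstein \cite{bern} in 1924. Criteria were
found by H.~Pollard \cite{pol} (1953), S.~Mergelyan \cite{m} (1958) and
L.~de~Branges \cite{db} (1959); an account is given by P.~Koosis
\cite[Chapter VI]{k}. In 1998 A.~Borichev and M.~Sodin \cite{bs} described the
weights for which denseness holds but is lost after multiplication by some
power of $1+x^2$. We are concerned with those for which it is never lost.

\begin{definition}
A weight $w\in\Wst$ is \emph{regular} if $\mathcal P$ is dense in
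$C^{\,0}_{(1+x^2)^n w}(\R)$ for all $n\in\N_0$. The class of regular weights
is denoted by $\Wreg$.
\end{definition}

Regularity survives exponentially small perturbations.

\begin{thmx}[M.~Sodin, 1996 \cite{s}]\label{tha}
Let $w\in\Wreg$ and $\varepsilon>0$. Then the weight
$\beta(x):=w(x)+\e^{-\varepsilon|x|}$ belongs to $\Wreg$.
\end{thmx}

In 2016 A.~Bakan and J.~Prestin \cite{bp} showed that $\beta$ even has a
regular majorant in $C^\infty(\R)$ (Theorem~\ref{th1} below). Their proof, the
only earlier one known to us, takes Theorem~\ref{tha} and de~Branges' criterion
as given. It then studies exponentially small displacements of the zeros of an
entire function of minimal type, deduces that a certain local supremum of
$\beta$ is regular, and applies a mollifier of variable width.

Here the majorant is written down directly. We also prove Theorem~\ref{tha},
so that nothing is assumed beyond the maximum principle, Harnack's inequality,
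the Stone--Weierstrass theorem and partitions of unity. For $v\in\Wst$ and
$n\in\N_0$ put
\begin{equation*}
\|f\|_{v,n}:=\sup_{x\in\R}|x+\ii|^n\,v(x)\,|f(x)|,\qquad
m_n(v):=\sup\big\{|P(\ii)|\ \big|\ P\in\PC,\ \|P\|_{v,n}\leq1\big\}.
\end{equation*}
Note that $\|\cdot\|_{v,n}$ increases with $n$ and is a norm on $\PC$. We need
two lemmas. The first is Mergelyan's criterion \cite{m}, stated for regular
weights; its standard proof is included in Section~\ref{aux}.

\begin{lemma}\label{lm1}
A weight $v\in\Wst$ is regular if and only if $m_n(v)=\infty$ for all
$n\in\N_0$.
\end{lemma}

\begin{lemma}\label{lm2}
Let $v\in\Wst$, $m_n(v)<\infty$ and $\delta>0$. There is a constant
$C=C(v,n,\delta)$ such that for every $N\in\N_0$ and every $P\in\PC$ divisible
by $(z+\ii)^N$,
\begin{equation}\label{growth}
|P(z)|\leq C\,2^{-N}\,\e^{\delta|z|}\,\|P\|_{v,n},\qquad z\in\C.
\end{equation}
\end{lemma}

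For $N=0$ this is a classical estimate going back to M.~Riesz \cite{r} and
Mergelyan \cite{m}, usually derived from the convergence of a logarithmic
integral (see \cite[Chapters V, VI]{k}). In Section~\ref{lemma2} we keep the
classical device of factoring a non-negative polynomial, but replace the
integral by a comparison with one almost extremal polynomial.

Lemma~\ref{lm2} shows that the term $\e^{-\varepsilon|x|}$ is negligible on a
subspace of $\PC$ of finite codimension, and this gives Theorem~\ref{tha}. We
claim no novelty for regarding such a term as a compact perturbation; compare
P.~Yuditskii \cite{y}, where the analogue of Theorem~\ref{tha} for measures is
proved.

\begin{proof}[Proof of Theorem~\ref{tha}]
Clearly $\beta\in\Wst$. If $\beta$ is not regular, then $m_n(\beta)<\infty$
for some $n$, by Lemma~\ref{lm1}. Let $P=(z+\ii)^NQ$ with $Q\in\PC$. We apply
Lemma~\ref{lm2} with $\delta=\varepsilon/2$. Since
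$|x+\ii|^n\e^{-\varepsilon|x|/2}$ is bounded on $\R$, we get
\begin{equation*}
\|P\|_{\beta,n}
\leq\|P\|_{w,n}+\sup_{x\in\R}|x+\ii|^n\e^{-\varepsilon|x|}|P(x)|
\leq\|Q\|_{w,n+N}+C'\,2^{-N}\|P\|_{\beta,n},
\end{equation*}
where $C'$ depends neither on $N$ nor on $Q$. Fix $N$ with $C'2^{-N}\leq1/2$.
Then
\begin{equation*}
|Q(\ii)|\leq|P(\ii)|\leq m_n(\beta)\,\|P\|_{\beta,n}
\leq2\,m_n(\beta)\,\|Q\|_{w,n+N},\qquad Q\in\PC.
\end{equation*}
Thus $m_{n+N}(w)<\infty$, which by Lemma~\ref{lm1} contradicts $w\in\Wreg$.
\end{proof}

We turn to the smoothing theorem. The idea of building a weight from a series
of approximants comes from the proofs of A.~Bakan's representation theorem for
measures \cite{b}; the version of Borichev and Sodin \cite[Section 2]{bs2} is
the closest to \eqref{series} below. There the series yields only a
semi-continuous weight. Our observation is that a positive continuous minorant
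of $\beta$ makes it converge locally uniformly, after which smoothing is
immediate.

\begin{theorem}[A.~Bakan and J.~Prestin {\cite[Theorem 1]{bp}}]\label{th1}
Let $w\in\Wreg$ and $\varepsilon>0$. Then there is a weight
$W_\varepsilon\in C^\infty(\R)\cap\Wreg$ such that
$W_\varepsilon(x)\geq w(x)+\e^{-\varepsilon|x|}$ for all $x\in\R$.
\end{theorem}

\begin{proof}
By Theorem~\ref{tha} and Lemma~\ref{lm1}, we can choose $P_k\in\PC$ with
\begin{equation*}
\|P_k\|_{\beta,k}\leq2^{-k-1},\qquad|P_k(\ii)|\geq k,\qquad k\in\N_0,
\end{equation*}
where $P_0$ is a positive constant. Put
\begin{equation}\label{series}
F(x):=\sum_{k=0}^{\infty}|x+\ii|^k\,|P_k(x)|,\qquad x\in\R.
\end{equation}
The $k$-th term is at most $2^{-k-1}/\beta(x)\leq2^{-k-1}\e^{\varepsilon|x|}$.
Hence the series converges locally uniformly, $F$ is continuous, and
$P_0\leq F\leq1/\beta$.

Near any point $x_0$ the constant $3/(2F(x_0))$ lies between $1/F$ and $2/F$.
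Gluing such constants by a smooth partition of unity, we obtain
$W_\varepsilon\in C^\infty(\R)$ with $1/F\leq W_\varepsilon\leq2/F$. In
particular, $\beta\leq W_\varepsilon\leq2/P_0$ and
\begin{equation}\label{main}
|x+\ii|^k\,W_\varepsilon(x)\,|P_k(x)|\leq2,\qquad x\in\R,\quad k\in\N_0.
\end{equation}
No $P_k$ is the zero polynomial, so \eqref{main} gives
$W_\varepsilon(x)=O(|x|^{-k})$ as $|x|\to\infty$ for each $k$. Therefore
$W_\varepsilon\in\Wst$. For $k\geq n$ it also gives
$\|P_k\|_{W_\varepsilon,n}\leq2$, and so $m_n(W_\varepsilon)\geq k/2$. Hence
$m_n(W_\varepsilon)=\infty$ for all $n$, and $W_\varepsilon$ is regular by
Lemma~\ref{lm1}.
\end{proof}

The local supremum used in \cite{bp} plays no role above. Its regularity
\cite[Lemma 2]{bp}, on which the derivative bound in \cite[Corollary 1]{bp}
also rests, is nevertheless a quick consequence of the same two lemmas, as we
show in Section~\ref{corollary1}.

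\begin{corollary}\label{cor1}
Let $w\in\Wreg$, $\varepsilon>0$, and let $\beta$ be as in Theorem~\ref{tha}.
Then
\begin{equation*}
w_\varepsilon(x):=\sup_{|t|\leq\e^{-\varepsilon|x|}}\beta(x+t)\in\Wreg.
\end{equation*}
\end{corollary}

\section{Auxiliary Results}\label{aux}

\begin{proof}[Proof of Lemma~\ref{lm1}]
Separating real and imaginary parts, we may work with complex-valued functions
and $\PC$.

Let $v$ be regular and $n\in\N_0$. For $p\in\PC$ the polynomial
$P:=1-(z-\ii)p$ satisfies $P(\ii)=1$ and
$\|P\|_{v,n}\leq\|(x-\ii)^{-1}-p\|_{v,2n+2}$. By regularity the right-hand side
can be made arbitrarily small. Hence $m_n(v)=\infty$.

Conversely, let $m_{2n}(v)=\infty$, put $u:=(1+x^2)^nv$, and let $X$ be the
closure of $\PC$ in $C^{\,0}_u(\R)$. Given $Q\in\PC$, there are $P_k\in\PC$ with
$P_k(\ii)=Q(\ii)$ and $\|P_k\|_u\to0$. Division by $x-\ii$ does not increase
$\|\cdot\|_u$, so the polynomials $(Q-P_k)/(x-\ii)$ converge to $Q/(x-\ii)$. It
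follows that $X$ is invariant under division by $x-\ii$ and, by conjugation,
under division by $x+\ii$. Thus $X$ contains the algebra generated by $1$ and
$(x\pm\ii)^{-1}$. Since $u$ is bounded, the Stone--Weierstrass theorem on
$\R\cup\{\infty\}$ shows that $X$ contains all continuous functions with
compact support. These are dense in $C^{\,0}_u(\R)$, so $X=C^{\,0}_u(\R)$.
\end{proof}

Let $\HH:=\{z\in\C\mid\im z>0\}$. The following facts are well known.

\begin{lemma}\label{lm3}
{\rm(a)} If a polynomial $S\not\equiv0$ is non-negative on $\R$, then
$S=|R|^2$ on $\R$ for some $R\in\PC$ without zeros in $\HH$.

{\rm(b)} Let $Q,R\in\PC$, where $R$ has no zeros in $\HH$ and $|Q|\leq|R|$ on
$\R$. Then
\begin{equation*}
|Q(x+\ii y)|\leq|R(x+\ii r)|,\qquad x,y\in\R,\quad r\geq|y|.
\end{equation*}
\end{lemma}

\begin{proof}
(a) The real zeros of $S$ have even multiplicity, and the others form conjugate
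pairs. Assign to $R$ half of each real zero and the lower member of each pair.

(b) The rational function $Q/R$ is bounded by $1$ on $\R$, so it has no poles
in $\HH\cup\R\cup\{\infty\}$. By the maximum principle $|Q|\leq|R|$ on
$\HH\cup\R$. The same holds for $\overline{Q(\bar z)}$, whence
$|Q(x+\ii y)|\leq|R(x+\ii|y|)|$. Finally, the modulus of each linear factor of
$R$ at $x+\ii r$ increases with $r\geq0$.
\end{proof}

We shall use Harnack's inequality in the following form. If $h\geq0$ is harmonic
in $\HH$, $\zeta\in\HH$ and $\rho:=|\zeta-\ii|/|\zeta+\ii|$, then
\begin{equation}\label{harnack}
h(\zeta)\leq\frac{1+\rho}{1-\rho}\,h(\ii)\leq\frac{4}{1-\rho^2}\,h(\ii)
=\frac{|\zeta+\ii|^2}{\im\zeta}\,h(\ii).
\end{equation}

\section{\texorpdfstring{Proof of Lemma~\ref{lm2}}{Proof of Lemma 2}}
\label{lemma2}

\subsection{}
Write $\|\cdot\|:=\|\cdot\|_{v,n}$, $m:=m_n(v)\in(0,\infty)$ and
$\eta:=\delta/22$. Fix $R_0\in\PC$ with
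\begin{equation*}
\|R_0\|\leq1,\qquad|R_0(\ii)|\geq\e^{-\eta}m.
\end{equation*}
By Lemma~\ref{lm3}, applied to $S=|R_0|^2$, we may assume that $R_0$ has no
zeros in $\HH$.

Let $P\in\PC$ and $\|P\|\leq1$. By Lemma~\ref{lm3}(a) there is $R\in\PC$
without zeros in $\HH$ such that
\begin{equation*}
|R|^2=|R_0|^2+\eta\,|P|^2\quad\text{on }\R.
\end{equation*}
Then $\|R\|\leq\sqrt{1+\eta}\leq\e^{\eta}$, and therefore
$|R(\ii)|\leq\e^{\eta}m\leq\e^{2\eta}|R_0(\ii)|$. So the function
$h:=\log|R/R_0|$, which is harmonic in $\HH$ and non-negative by
Lemma~\ref{lm3}(b), satisfies $h(\ii)\leq2\eta$.

Given $z=x+\ii y\in\C$, put $r:=1+|z|$ and $\zeta:=x+\ii r$. Since
$|\zeta+\ii|^2\leq5r^2$, inequality \eqref{harnack} yields
$h(\zeta)\leq10\eta r$. Using Lemma~\ref{lm3}(b) once more, we find
\begin{equation*}
\sqrt{\eta}\,|P(z)|\leq|R(\zeta)|\leq\e^{10\eta r}|R_0(\zeta)|
\leq C_0\,\e^{11\eta r}.
\end{equation*}
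Here $C_0$ depends only on $R_0$ and $\eta$, because $R_0$ is a fixed polynomial
and $|\zeta|\leq2r$. By homogeneity, there is $C_1=C_1(v,n,\delta)$ with
\begin{equation}\label{type}
|P(z)|\leq C_1\,\e^{\delta|z|/2}\,\|P\|,\qquad z\in\C,\quad P\in\PC.
\end{equation}

\subsection{}
Now let $P=(z+\ii)^NQ$. The maximum principle for $Q$ in the disc with centre
$-\ii$ and radius $2|z+\ii|$ gives
\begin{equation*}
|P(z)|\leq2^{-N}\max_{|\zeta+\ii|=2|z+\ii|}|P(\zeta)|.
\end{equation*}
On this circle $|\zeta|\leq2|z|+3$. Hence \eqref{type} implies \eqref{growth}
with $C=C_1\e^{3\delta/2}$. This proves Lemma~\ref{lm2} and completes the proof
of Theorem~\ref{th1}. \qed

\section{\texorpdfstring{Proof of Corollary~\ref{cor1}}{Proof of Corollary 1}}
\label{corollary1}

Put $v:=w_\varepsilon$. Then $v(x)$ is the maximum over $s\in[-1,1]$ of the
jointly upper semi-continuous function $\beta(x+s\e^{-\varepsilon|x|})$, so
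$v\in\Wst$. Suppose that $m_n(v)<\infty$ for some $n$, and let $P=(z+\ii)^NQ$
with $Q\in\PC$. Lemma~\ref{lm2} with $\delta=\varepsilon/2$ and Cauchy's
inequality bound $|P'|$ on $[x-1,x+1]$ by
$C2^{-N}\e^{\varepsilon(|x|+2)/2}\|P\|_{v,n}$. Consequently,
\begin{equation*}
|P(x)|\leq|P(x+t)|+C\e^{\varepsilon}\,2^{-N}\e^{-\varepsilon|x|/2}\|P\|_{v,n},
\qquad|t|\leq\e^{-\varepsilon|x|}.
\end{equation*}
Multiply by $|x+\ii|^n\beta(x+t)$ and take the supremum over $t$ and $x$. Since
$\beta$ is bounded and $|x+\ii|\leq2|x+t+\ii|$, we obtain
\begin{equation*}
\|P\|_{v,n}\leq2^n\|Q\|_{\beta,n+N}+C'\,2^{-N}\|P\|_{v,n}
\end{equation*}
with $C'$ independent of $N$ and $Q$. If $C'2^{-N}\leq1/2$, it follows that
$|Q(\ii)|\leq2^{n+1}m_n(v)\|Q\|_{\beta,n+N}$ for all $Q\in\PC$. This is
impossible by Theorem~\ref{tha} and Lemma~\ref{lm1}. Hence $m_n(v)=\infty$ for
all $n$, and $v$ is regular. \qed

\begin{thebibliography}{99}

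\bibitem{b} A.~Bakan, \emph{Representation of measures with polynomial
denseness in $L_p(\R,d\mu)$, $0<p<\infty$, and its application to determinate
moment problems}, Proc. Amer. Math. Soc. \textbf{136} (2008), 3579--3589.

\bibitem{bp} A.~Bakan and J.~Prestin, \emph{Smoothing of weights in the
Bernstein approximation problem}, Proc. Amer. Math. Soc. \textbf{146} (2018),
653--667; arXiv:1611.06708.

\bibitem{bern} S.~Bernstein, \emph{Le probl\`eme de l'approximation des
fonctions continues sur tout l'axe r\'eel et l'une de ses applications}, Bull.
Soc. Math. France \textbf{52} (1924), 399--410.

\bibitem{bs} A.~Borichev and M.~Sodin, \emph{The Hamburger moment problem and
weighted polynomial approximation on discrete subsets of the real line},
J. Anal. Math. \textbf{76} (1998), 219--264.

\bibitem{bs2} A.~Borichev and M.~Sodin, \emph{Weighted exponential
approximation and non-classical orthogonal spectral measures}, Adv. Math.
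\textbf{226} (2011), 2503--2545; arXiv:1004.1795.

\bibitem{db} L.~de~Branges, \emph{The Bernstein problem}, Proc. Amer. Math.
Soc. \textbf{10} (1959), 825--832.

\bibitem{k} P.~Koosis, \emph{The logarithmic integral. I}, Cambridge University
Press, Cambridge, 1988.

\bibitem{m} S.~N.~Mergelyan, \emph{Weighted approximations by polynomials},
Amer. Math. Soc. Transl. (2) \textbf{10} (1958), 59--106.

\bibitem{pol} H.~Pollard, \emph{Solution of Bernstein's approximation problem},
Proc. Amer. Math. Soc. \textbf{4} (1953), 869--875.

\bibitem{r} M.~Riesz, \emph{Sur le probl\`eme des moments. Troisi\`eme note},
Ark. Mat. Astr. Fys. \textbf{17} (1923), no.~16.

\bibitem{s} M.~Sodin, \emph{Which perturbations of quasianalytic weights
preserve quasianalyticity? How to use de~Branges' theorem}, J. Anal. Math.
\textbf{69} (1996), 293--309.

\bibitem{y} P.~Yuditskii, \emph{Analytic perturbation preserves determinacy of
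infinite index}, Math. Scand. \textbf{86} (2000), 288--292.

\end{thebibliography}

\end{document}
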